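\documentclass[11pt]{article}
\usepackage{natbib,enumerate}
\bibpunct[, ]{(}{)}{,}{a}{,}{,}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof that the Optimality Gap of Square-root Staffing Vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Square-root staffing chooses the number of servers in a queue by optimizing a diffusion approximation of the cost. For the $M/M/s$ queue with arrival rate $\lambda$ and linear holding and capacity costs, Randhawa showed that this rule has an optimality gap tending to zero, even when it is perturbed by $o(\lambda^{1/4})$ servers. His argument rests on a corrected diffusion expansion of the Erlang delay formula. We give a short proof that uses only calculus. A single inequality between two integrands shows that the approximation error is non-negative and has bounded slope, so the correction term never has to be found. The same proof bounds the gap by $\mathcal{O}((1+\eta^2)/\sqrt{\lambda})$ for a perturbation of $\eta=o(\sqrt\lambda)$ servers, and shows that the allowance $o(\lambda^{1/4})$ cannot be enlarged.
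\end{abstract}

\section{Introduction}

\paragraph{Background.}
Capacity sizing trades the cost of servers against the cost of congestion. Take an $M/M/s$ queue with arrival rate $\lambda$, service rate $\mu$ and offered load $a=\lambda/\mu$. A waiting customer costs $h>0$ and a server costs $c>0$ per unit time. The problem is
\begin{equation}
\label{eq:opt}
\Pi_\lambda^\star:=\min_{s\in\mathbb{Z}_+,\ s>a}\Pi_\lambda(s),
\qquad \Pi_\lambda(s):=h\,\mathbb{E}Q_\lambda(s)+cs,
\end{equation}
where the mean steady-state queue-length and the delay probability are given by
\begin{equation}
\label{eq:erlang}
\mathbb{E}Q_\lambda(s)=\frac{a}{s-a}\,B_\lambda(s),
\qquad
\frac{1}{B_\lambda(s)}=a\int_0^\infty t\,e^{-at}(1+t)^{s-1}\,dt .
\end{equation}
This is the standard integral form of Erlang's formula \citep{JVD}. As in \cite{R}, it defines $\Pi_\lambda(s)$ for every real $s>a$. Throughout, $\mu$, $h$ and $c$ are fixed, $a\ge1$, and limits are taken as $\lambda\to\infty$.

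\cite{HW} showed that at $s=a+\sigma\sqrt a$ the mean queue-length is asymptotic to $q(\sigma)\sqrt a$, where
\begin{equation}
\label{eq:q}
q(\sigma):=\frac{1}{\sigma+\sigma^2\,\Phi(\sigma)/\phi(\sigma)},\qquad \sigma>0,
\end{equation}
and $\Phi$ and $\phi$ are the standard normal distribution function and density. This suggests minimizing $\hat\pi(\sigma):=hq(\sigma)+c\sigma$ in place of $\Pi_\lambda$. The function $\hat\pi$ tends to infinity at both ends of $(0,\infty)$ and is strictly convex (Lemma~\ref{lem}(a) below), so it has a unique minimizer $\sigma^\star$. The square-root staffing prescription is
\begin{equation}
\label{eq:rule}
\bar s_\lambda:=a+\sigma^\star\sqrt a .
\end{equation}

The work of \cite{BMR} gives this prescription an optimality gap of $o(\sqrt\lambda)$. \cite{JVZ11} improved the gap to $\mathcal{O}(1)$ by computing the next term in the approximation, building on their Gaussian expansions of the Poisson distribution \citep{JVZ08}. \citet[Theorem~1]{R} then proved that
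\begin{equation}
\label{eq:goal}
\lim_{\lambda\to\infty}\big(\Pi_\lambda(\bar s_\lambda+\eta_\lambda)-\Pi_\lambda^\star\big)=0
\qquad\text{whenever }\eta_\lambda=o(\lambda^{1/4}).
\end{equation}
His proof imports three facts: the expansion of \cite{JVZ11}, a prior estimate that the true optimizer lies within $o(\sqrt\lambda)$ of $\bar s_\lambda$, and the convexity of $\hat\pi$. He also gives a second route, which replaces the explicit correction term by an $\mathcal{O}(1)$ error bound and a lengthy analysis of third differences of the queue-length. Later, \cite{SBJL} bounded optimality gaps for a class of systems with admission control, starting from expansions of the objective and of its derivative.

\paragraph{Main result of the paper.}
We prove \eqref{eq:goal} directly from \eqref{eq:erlang}, without citing any asymptotic or convexity result. After a change of variable, the exact queue-length has the same form as \eqref{eq:q}, with a Gaussian integrand multiplied by a factor between $1-e^x/\sqrt a$ and $1$. The upper bound excludes staffing levels far from $\bar s_\lambda$. The two bounds together show that, near $\bar s_\lambda$, the approximation error changes by only $\mathcal{O}(1/\sqrt a)$ per server.

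Several ingredients come from earlier work. Rescaling the Erlang integral to obtain asymptotics goes back at least to \cite{J}. The closest precedent is \cite{DA}, who used the same change of variable and power series to prove that $B_\lambda(a+\sigma\sqrt a)$ decreases to its limit; the non-negativity of the error is his result. Splitting the gap into a diffusion part and a difference of errors follows \cite{R}, and control of derivatives also appears in \cite{SBJL}. What we add is the observation that an elementary two-sided bound on the integrand supplies all the information about the error that \eqref{eq:goal} requires.

\paragraph{Other results.}
The proof gives the rate $\mathcal{O}(1/\sqrt\lambda)$ for the unperturbed rule, which \cite{R} notes can be obtained from the corrected expansion. It also places the optimal staffing level within $\mathcal{O}(1)$ of $\bar s_\lambda$, and shows that the condition on $\eta_\lambda$ in \eqref{eq:goal} is necessary.

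\section{The optimality gap vanishes}

\subsection{The result}
\label{sec:result}
For $\sigma>0$, define the approximation error
\[
\epsilon_\lambda(\sigma):=\mathbb{E}Q_\lambda(a+\sigma\sqrt a)-q(\sigma)\sqrt a .
\]
We need the following properties, which are proved in Section~\ref{sec:error}.

\begin{lemma}
\label{lem}
The functions $q$ and $\epsilon_\lambda$ are smooth on $(0,\infty)$, and:
\begin{enumerate}[(a)]
\item $q''(\sigma)>0$ for all $\sigma>0$.
\item $0\le\epsilon_\lambda(\sigma)\le\sqrt a/\sigma$ for all $\sigma>0$.
\item On each compact interval $J\subset(0,\infty)$, $|\epsilon_\lambda'|$ is bounded by a constant independent of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{thm}
For any real $\eta_\lambda=o(\sqrt\lambda)$,
\[
\Pi_\lambda(\bar s_\lambda+\eta_\lambda)-\Pi_\lambda^\star=\mathcal{O}\Big(\frac{1+\eta_\lambda^2}{\sqrt\lambda}\Big).
\]
In particular, $\bar s_\lambda+\eta_\lambda$ is $o(1)$-optimal for \eqref{eq:opt} whenever $\eta_\lambda=o(\lambda^{1/4})$. The same holds if the optimum in \eqref{eq:opt} is taken over all real $s>a$.
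\end{theorem}

\begin{proof}
Write a staffing level $s>a$ as $\bar s_\lambda+\eta=a+\sigma\sqrt a$, so that $\sigma=\sigma^\star+\eta/\sqrt a$. Then
\[
D_\lambda(\eta):=\Pi_\lambda(\bar s_\lambda+\eta)-\Pi_\lambda(\bar s_\lambda)
=\sqrt a\,\big[\hat\pi(\sigma)-\hat\pi(\sigma^\star)\big]+h\big[\epsilon_\lambda(\sigma)-\epsilon_\lambda(\sigma^\star)\big].
\]
Let $J:=\{\sigma>0:\hat\pi(\sigma)-\hat\pi(\sigma^\star)\le 1+h/\sigma^\star\}$. This is a compact interval, independent of $\lambda$, with $\sigma^\star$ in its interior. By Lemma~\ref{lem}(b),
\begin{equation}
\label{eq:far}
D_\lambda(\eta)\ge\sqrt a\qquad\text{if }\sigma\notin J.
\end{equation}
By Lemma~\ref{lem}(a) and (c), there are constants $m,M,K>0$ such that $2m\le\hat\pi''\le2M$ and $h|\epsilon_\lambda'|\le K$ on $J$. Since $\hat\pi'(\sigma^\star)=0$, Taylor's theorem gives
\begin{equation}
\label{eq:near}
\frac{m\eta^2-K|\eta|}{\sqrt a}\le D_\lambda(\eta)\le\frac{M\eta^2+K|\eta|}{\sqrt a}\qquad\text{if }\sigma\in J.
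\end{equation}
In both cases $D_\lambda(\eta)\ge-K^2/(4m\sqrt a)$. For large $\lambda$, \eqref{eq:near} also applies to the integer level $\lceil\bar s_\lambda\rceil$, which has $0\le\eta<1$. Hence
\begin{equation}
\label{eq:sandwich}
\Pi_\lambda(\bar s_\lambda)-\frac{K^2}{4m\sqrt a}\le\inf_{s>a}\Pi_\lambda(s)\le\Pi_\lambda^\star\le\Pi_\lambda(\bar s_\lambda)+\frac{M+K}{\sqrt a}.
\end{equation}
Finally, if $\eta_\lambda=o(\sqrt\lambda)$, then \eqref{eq:near} applies to $\eta_\lambda$ for large $\lambda$ and gives $D_\lambda(\eta_\lambda)=\mathcal{O}((1+\eta_\lambda^2)/\sqrt\lambda)$. Together with \eqref{eq:sandwich}, this proves the theorem.
\end{proof}

\subsection{What controls the approximation error}
\label{sec:error}
We now write the exact and approximate queue-lengths in a common form and compare them.

\begin{proof}[Proof of Lemma~\ref{lem}]
The derivative of $e^{-at}(1+t)^s$ is $(s-a-at)e^{-at}(1+t)^{s-1}$. Integrating it over $(0,\infty)$ and using \eqref{eq:erlang} gives
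\[
\frac1{B_\lambda(s)}=1+(s-a)\int_0^\infty e^{-at}(1+t)^{s-1}\,dt .
\]
Put $s=a+\sigma\sqrt a$ and substitute $1+t=e^{x/\sqrt a}$. The right side becomes $1+\sigma I_\lambda(\sigma)$, where
\[
I_\lambda(\sigma):=\int_0^\infty e^{\sigma x-x^2/2-r_\lambda(x)}\,dx,
\qquad
r_\lambda(x):=a\Big(e^{x/\sqrt a}-1-\frac{x}{\sqrt a}\Big)-\frac{x^2}{2}=\sum_{k\ge3}\frac{a^{1-k/2}x^k}{k!}.
\]
Dropping $r_\lambda$ leaves $I(\sigma):=\int_0^\infty e^{\sigma x-x^2/2}\,dx=\Phi(\sigma)/\phi(\sigma)$. Therefore
\begin{equation}
\label{eq:form}
\epsilon_\lambda=\sqrt a\,(q_\lambda-q),\qquad\text{where}\qquad
q_\lambda:=\frac1{\sigma+\sigma^2I_\lambda},\qquad q=\frac1{\sigma+\sigma^2I}.
\end{equation}
Since $a\ge1$, the series shows that $0\le r_\lambda(x)\le e^x/\sqrt a$ for $x\ge0$, and so
\begin{equation}
\label{eq:key}
0\le1-e^{-r_\lambda(x)}\le\frac{e^x}{\sqrt a}.
\end{equation}
Both integrals have Gaussian decay, so they may be differentiated in $\sigma$ under the integral sign any number of times; this gives smoothness. Multiplying \eqref{eq:key} by $x^je^{\sigma x-x^2/2}$ and integrating yields
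\begin{equation}
\label{eq:compare}
0\le I^{(j)}(\sigma)-I_\lambda^{(j)}(\sigma)\le\frac{I^{(j)}(\sigma+1)}{\sqrt a},\qquad j=0,1.
\end{equation}

\emph{Part (a).} Integration by parts gives $I'=1+\sigma I$. With $p:=\sigma+2/\sigma$, it follows that $(1/q)'=p/q-1$, that is, $q'=-q(p-q)$. Differentiating once more,
\[
q''=q\,\big[(p-q)(p-2q)-p'\big].
\]
Because $q<1/\sigma$, we have $p-q>1/\sigma$ and $p-2q>\sigma$. Their product exceeds $1$, while $p'<1$. Thus $q''>0$.

\emph{Part (b).} Since $0\le I_\lambda\le I$, we have $0<q\le q_\lambda\le1/\sigma$ in \eqref{eq:form}.

\emph{Part (c).} By \eqref{eq:form}, $q_\lambda'=R(\sigma,I_\lambda,I_\lambda')$ and $q'=R(\sigma,I,I')$ for the same function
\[
R(\sigma,u,v):=-\frac{1+2\sigma u+\sigma^2v}{(\sigma+\sigma^2u)^2}.
\]
Let $N$ bound $I(\sigma+1)$ and $I'(\sigma+1)$ for $\sigma\in J$. Then $I,I',I_\lambda,I_\lambda'$ take values in $[0,N]$ on $J$, and by \eqref{eq:compare} the two arguments of $R$ differ by at most $N/\sqrt a$ in each coordinate. The function $R$ is smooth, hence Lipschitz, on the fixed compact box $J\times[0,N]^2$. So $q_\lambda'-q'=\mathcal{O}(1/\sqrt a)$ uniformly on $J$, with a constant valid for all $a\ge1$. This is (c).
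\end{proof}

The point of \eqref{eq:key} is that it does not involve $\sigma$. It therefore bounds the error in the slope as easily as the error in the value. The slope bound provides the continuity of $\epsilon_\lambda$ that \cite{R} identifies as the hardest step.

\section{Extensions}
The lower bounds in the proof of Theorem~\ref{thm} also describe the set of nearly optimal staffing levels.

\begin{proposition}
\label{prop}
Any minimizer $s_\lambda^\star$ of \eqref{eq:opt} satisfies $s_\lambda^\star=\bar s_\lambda+\mathcal{O}(1)$. Further, staffing levels $\bar s_\lambda+\eta_\lambda>a$ are $o(1)$-optimal if and only if $\eta_\lambda=o(\lambda^{1/4})$.
\end{proposition}

\begin{proof}
Suppose that $g_\lambda:=\Pi_\lambda(\bar s_\lambda+\eta_\lambda)-\Pi_\lambda^\star\to0$. By \eqref{eq:sandwich}, $D_\lambda(\eta_\lambda)=g_\lambda+\mathcal{O}(1/\sqrt a)\to0$. Thus \eqref{eq:far} forces $\sigma^\star+\eta_\lambda/\sqrt a\in J$ for large $\lambda$, and \eqref{eq:near} gives
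\[
\frac m2\,\eta_\lambda^2-\frac{K^2}{2m}\le m\eta_\lambda^2-K|\eta_\lambda|\le\sqrt a\,g_\lambda+\mathcal{O}(1).
\]
Hence $\eta_\lambda=o(\lambda^{1/4})$, and $\eta_\lambda=\mathcal{O}(1)$ when $g_\lambda=0$. The remaining implication is Theorem~\ref{thm}.
\end{proof}

\section{Conclusion}
The $o(1)$-optimality of square-root staffing in the $M/M/s$ queue follows from the strict convexity of $q$ and the elementary inequality \eqref{eq:key}. It needs neither a corrected expansion nor advance knowledge of where the optimizer lies.

The argument of Section~\ref{sec:result} uses only Lemma~\ref{lem} and the growth of $\hat\pi$ at the ends of its domain, so it applies to any model with these properties. Our proof of the lemma, however, depends on the Erlang integral. We have not treated the models with abandonment or non-linear delay costs that \cite{R} discusses as extensions of his theorem.

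\end{document}
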